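# A closed formula for a reflectionless measure with a singular continuous part on a Widom set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the Cauchy transform of the middle-thirds Cantor measure on $[-\frac13,\frac13]$. We show that $\sqrt{F(F+\tan F)/2}$ is the Cauchy transform of a reflectionless probability measure on a regular Widom set, and that its singular part is $1/\sqrt2$ times the Cantor measure. This gives a short proof, with no inductive construction, of a theorem outlined by Nazarov, Volberg and Yuditskii and proved by Li. The singular part can also be placed on any prescribed null Cantor set, with mass arbitrarily close to one.

## 1. Introduction

The Cauchy transform of a finite positive measure $\mu$ on $\mathbb R$ is
$$\mathcal C_\mu(z)=\int\frac{d\mu(t)}{t-z}.$$
The measure is *reflectionless* on a compact set $E\subset\mathbb R$ if $\mathcal C_\mu(x+i0)$ exists, is finite, and is purely imaginary for Lebesgue-almost every $x\in E$. A *gap* of $E$ is a bounded component of $\mathbb R\setminus E$. For nonpolar $E$, let $G$ be the Green function of $\Omega=\widehat{\mathbb C}\setminus E$ with pole at infinity. We call $E$ a *Widom set* if
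$$\sum_{I\text{ a gap of }E}\ \max_I G<\infty .$$

### Known results

Reflectionless measures have no singular part on a homogeneous set (Sodin and Yuditskii [SY]), or even on a weakly homogeneous set (Poltoratski and Remling [PR]). On a Widom set they can have an atom; see [GY], [NVY, §2] and [Y, §4]. Nazarov, Volberg and Yuditskii [NVY, §4] outlined an inductive construction of a singular continuous part. Li carried out their program and obtained the following statement.

**Theorem A** ([L, Theorem 1.1]). *There exist a compact Dirichlet-regular set $E\subset[-1,1]$, a Lebesgue-null Cantor set $K\subset E$, and a probability measure $\mu$ such that:*

1. *$E$ is the union of $K$ and countably many nondegenerate closed intervals, and $\operatorname{supp}\mu=E$;*
2. *$E$ is a Widom set;*
3. *$\mu$ is reflectionless on $E$;*
4. *$\mu$ is atomless, and $\mu=w\,dx+\mu|_K$ with $w\,dx\ne0$ and $\mu(K)\ge\frac12e^{-1/32}$.*

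That construction is the only proof I know of. It repeatedly splits atoms along a binary tree and inserts thin intervals around the new atoms. Masses, Cauchy transforms and Green functions must be controlled together at every generation and then carried through a weak limit.

### What is new

We replace the construction by a formula, in which the singular part is chosen in advance.

**Theorem 1.** *Let $\sigma$ be a probability measure whose support $K\subset[-\frac13,\frac13]$ is Lebesgue-null. Suppose that for some $c>0$,*
$$\sigma([x-r,x+r])\ge cr\qquad(x\in K,\ 0<r\le2).\tag{1}$$
*Let $F=\mathcal C_\sigma$, $0<\varepsilon\le1$ and $\lambda=\sqrt{1+\varepsilon}$. Then there is a probability measure $\mu$ with*
$$\mathcal C_\mu=\frac1\lambda\sqrt{F\,(F+\varepsilon\tan F)}$$
*in the upper half-plane, where the root has positive imaginary part. Its support $E\subset[-1,1]$ is a Dirichlet-regular Widom set, and is the union of $K$ and countably many nondegenerate closed intervals. The measure $\mu$ is reflectionless on $E$, and*
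$$\mu=\frac1\lambda\,\sigma+\frac1{\pi\lambda}\sqrt{|F(F+\varepsilon\tan F)|}\ \mathbf 1_{E\setminus K}\,dx.\tag{2}$$

**Proof of Theorem A from Theorem 1.** Let $\sigma$ be the middle-thirds Cantor measure on $[-\frac13,\frac13]$. Its intervals of generation $n$ have length $\frac23 3^{-n}$ and mass $2^{-n}$. Given $0<r\le2$, take the least $n\ge0$ with $\frac233^{-n}\le r$. For $x\in K$ we get
$$\sigma([x-r,x+r])\ge2^{-n}\ge3^{-n}\ge r/2,$$
so (1) holds. Apply Theorem 1 with $\varepsilon=1$. By (2), $\mu$ is atomless and $\mu(K)=1/\sqrt2>\frac12e^{-1/32}$. The absolutely continuous part has mass $1-1/\sqrt2>0$. ∎

Sections 2–4 prove Theorem 1. The singular part is identified by observing that $\lambda\mathcal C_\mu-F$ is bounded on vertical segments over $K$. The Widom condition holds because an explicit bounded analytic function on $\Omega$ has a zero well inside every gap. Section 5, which is not needed for Theorem A, shows that every null Cantor set can serve as $K$.

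Several ingredients have precedents. Geometric means of Herglotz functions are used in [PR]. Möbius transforms of square roots, and concavity of $G$ on gaps, are used in [Y, §§4–5]. The inequality $|F''|\le C(F')^2$ below is a form of the derivative condition in Aleksandrov's description of one-component inner functions [A]; see [NR] for the case of Cantor measures. We use no result from these papers.

### Standard facts

We use the following textbook facts.

**(H) Herglotz representation and Stieltjes inversion.** Suppose that $N$ is holomorphic on $\widehat{\mathbb C}\setminus E$, is real on $\mathbb R\setminus E$, vanishes at infinity, and maps the upper half-plane into itself. Then $N=\mathcal C_\nu$ for a positive measure $\nu$ on $E$ of mass $-\lim_{z\to\infty}zN(z)$. Moreover, $\pi^{-1}\operatorname{Im}N(x+iy)\,dx\to\nu$ weakly as $y\downarrow0$.

**(P) The equilibrium potential** [R, §§3.3, 4.2, 4.4]. If $\omega$ is the equilibrium measure of $E$, then
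$$G(z)=\int\log|z-t|\,d\omega(t)-\log\operatorname{cap}E.\tag{3}$$
We use (3) to define $G$ on all of $\mathbb C$. Then $G\ge0$, and $x\in E$ is a regular point if and only if $G(x)=0$. Every point of a nondegenerate interval contained in $E$ is regular.

**(B) The Blaschke condition (Lindelöf's principle).** Let $g(z,p)=g(p,z)$ be the Green function of $\Omega$. If $\varphi$ is holomorphic on $\Omega$, $|\varphi|\le1$, and $\varphi$ vanishes at distinct points $p_j$, then
$$\sum_jg(z,p_j)\le-\log|\varphi(z)|\qquad(z\in\Omega).$$
This is the extended maximum principle [R, §3.6] applied to $\log|\varphi|+\sum_{j\le n}g(\cdot,p_j)$ for each $n$.

## 2. The set $E$

### Estimates for $F$

The function $F$ is holomorphic on $\widehat{\mathbb C}\setminus K$, maps each open half-plane into itself, and equals $-1/z+O(z^{-2})$ at infinity.

Let $x\in[-1,1]\setminus K$ and $d=\operatorname{dist}(x,K)$. Applying (1) with $r=d$ at a point of $K$ nearest to $x$ gives
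$$F'(x)=\int\frac{d\sigma(t)}{(t-x)^2}\ge\frac{cd}{(2d)^2}=\frac c{4d}.\tag{4}$$
Consequently
$$|F''(x)|\le\frac2d\,F'(x)\le\frac8c\,F'(x)^2.\tag{5}$$

By (4), $F'$ is not integrable at any finite endpoint of a component of $\mathbb R\setminus K$. Hence $F$ maps each gap of $K$ increasingly onto $\mathbb R$. It maps the left and right unbounded components increasingly onto $(0,\infty)$ and $(-\infty,0)$, respectively.

### A square root

Consider the even meromorphic function
$$q(u)=1+\varepsilon\,\frac{\tan u}u,\qquad q(0)=\lambda^2 .$$
Let $A$ be the set of real $u$ at which $q$ has a pole or $q(u)\le0$.

On $(-\frac\pi2,\frac\pi2)$ we have $q>0$. For $k\ge1$, the function $uq(u)=u+\varepsilon\tan u$ increases from $-\infty$ to $\infty$ on $(k\pi-\frac\pi2,k\pi+\frac\pi2)$ and is positive at $k\pi-\frac\pi4$. Let $b_k$ be its zero in this interval. Then $A$ is the union of the nondegenerate intervals $\pm[k\pi-\frac\pi2,b_k]$, $k\ge1$. The components $U_k$ of $\mathbb R\setminus A$ satisfy
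$$\left[k\pi-\tfrac\pi4,\ k\pi+\tfrac\pi4\right]\subset U_k\subset\left(k\pi-\tfrac\pi2,\ k\pi+\tfrac\pi2\right)\qquad(k\in\mathbb Z).\tag{6}$$

For nonreal $u$, the numbers $u$ and $\tan u$ lie in the same open half-plane, so their ratio is not in $(-\infty,0]$. Thus $q$ omits $(-\infty,0]$ on $\mathbb C\setminus A$. The principal root $\sqrt q$ is therefore holomorphic there and has positive real part.

### Definition of $E$

Put
$$E=K\cup\{x\in\mathbb R\setminus K:\ F(x)\in A\}.$$
This set is closed. It lies in $[-1,1]$, because $|F(x)|\le\frac32<\frac\pi2$ for $|x|\ge1$. The mapping properties of $F$ give the following description.

- The set $E\setminus K$ is a countable union of disjoint nondegenerate closed intervals, which we call *bands*.
- Every finite endpoint of a component of $\mathbb R\setminus E$ belongs to a band.
- The function $F$ maps each gap of $E$ increasingly onto one of the intervals $U_k$.

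On $\Omega=\widehat{\mathbb C}\setminus E$ define
$$S=\sqrt{q(F)}.$$
Then $S$ is holomorphic and nonconstant, $\operatorname{Re}S>0$, and $S(\infty)=\lambda$. Also, $S$ is real on $\mathbb R\setminus E$.

## 3. The measure

Since $F\,(S^2-1)=\varepsilon\tan F$, we have
$$FS=F+N,\qquad\text{where}\quad N=\frac{\varepsilon\tan F}{1+S}.\tag{7}$$

**Positivity.** Fix $z$ in the upper half-plane, and let $\alpha,\beta\in(0,\pi)$ be the arguments of $F(z)$ and $\tan F(z)$. Consider the sector of nonzero numbers with argument between $0$ and $\beta-\alpha$, inclusive. Its opening is less than $\pi$, so it is closed under sums and principal square roots. It contains $1$ and $\varepsilon\tan F(z)/F(z)$, and therefore contains $1+S(z)$. By (7), $\arg N(z)$ lies between $\alpha$ and $\beta$. Hence $\operatorname{Im}N(z)>0$.

At infinity, $N=F\,(S-1)=-(\lambda-1)/z+O(z^{-2})$. By (H), $N=\mathcal C_\nu$ for a positive measure $\nu$ on $E$ of mass $\lambda-1$. Thus
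$$\mu=(\sigma+\nu)/\lambda$$
is a probability measure, and $\mathcal C_\mu=FS/\lambda$ is the root in Theorem 1.

**The measure $\nu$ does not charge $K$.** Every finite positive measure $\rho$ satisfies
$$\rho([x-y,x+y])\le2y\operatorname{Im}\mathcal C_\rho(x+iy)\qquad(y>0).\tag{8}$$
Let $x\in K$ and $0<y\le1$. By (1) and (8), $\operatorname{Im}F(x+iy)\ge c/2$. Now $|\tan u|\le\coth(\operatorname{Im}u)$ in the upper half-plane, and $|1+S|\ge1$. So (7) gives $|N(x+iy)|\le\coth(c/2)$, and (8) gives
$$\nu([x-y,x+y])\le2y\coth(c/2).$$

Choose a maximal $y$-separated subset of $K$, say with $n$ points. The closed intervals of radius $y$ about these points cover $K$, and the open intervals of radius $y/2$ are disjoint. Therefore
$$\nu(K)\le2ny\coth(c/2)\le2\coth(c/2)\,\bigl|\{t\in\mathbb R:\operatorname{dist}(t,K)<y\}\bigr|.$$
The right side tends to $0$ with $y$, because $K$ is compact and null. Hence $\nu(K)=0$.

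**The measure $\nu$ off $K$.** The function $(FS)^2=F(F+\varepsilon\tan F)$ extends meromorphically to $\mathbb C\setminus K$. In the interior of a band it is finite and strictly negative. Since $\operatorname{Im}(FS)>0$ in the upper half-plane, at such points
$$(FS)(x+i0)=i\sqrt{|F(x)(F(x)+\varepsilon\tan F(x))|}\ne0.\tag{9}$$
Almost every point of $E$ is interior to a band, so $\mu$ is reflectionless on $E$.

The poles of $(FS)^2$ are real, and they are simple because $F'>0$ on $\mathbb R\setminus K$. Let $J\subset\mathbb R\setminus K$ be a compact interval, and let $x_1,\dots,x_m$ be the poles in $J$. Then
$$|N(x+iy)|\le C_J\Bigl(1+\sum_{j=1}^m|x-x_j|^{-1/2}\Bigr)\qquad(x\in J,\ 0<y\le1).$$
By Stieltjes inversion and dominated convergence, $\nu$ is absolutely continuous on $\mathbb R\setminus K$, with density
$$\pi^{-1}\operatorname{Im}N(x+i0)=\pi^{-1}\operatorname{Im}(FS)(x+i0).$$
Together with (9) and $\nu(K)=0$, this proves (2). The density is positive inside every band and $\operatorname{supp}\sigma=K$, so $\operatorname{supp}\mu=E$.

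## 4. The Widom condition and regularity

The set $E$ contains an interval, so it is nonpolar. By (6), each gap $I$ of $E$ contains exactly one point $p_I$ with $F(p_I)\in\pi\mathbb Z$.

**The values $G(p_I)$ are summable.** We have $S(p_I)=1$ if $F(p_I)\ne0$, and $S(p_I)=\lambda$ otherwise. So the holomorphic function
$$\varphi=\frac{S-1}{S+1}\cdot\frac{S-\lambda}{S+\lambda}$$
vanishes at every $p_I$. Since $\operatorname{Re}S>0$, we have $|\varphi|<1$ on $\Omega$. Since $S$ is nonconstant, there is $z_0$ with $|z_0|>2$ and $\varphi(z_0)\ne0$.

Each $g(\cdot,p_I)$ is positive and harmonic in the disc $\{|z|>1\}\cup\{\infty\}$. Harnack's inequality gives $G(p_I)=g(\infty,p_I)\le3g(z_0,p_I)$. By (B),
$$\sum_IG(p_I)\le-3\log|\varphi(z_0)|<\infty.\tag{10}$$

**The point $p_I$ lies well inside $I$.** By (5), $|(\log F')'|\le\frac8cF'$ on $I$. By (6), $\int_IF'\le\pi$. Hence
$$\sup_IF'\le M\inf_IF',\qquad M=e^{8\pi/c}.$$
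The point $p_I$ cuts $I$ into two intervals. By (6), $F$ maps each of them onto an interval of length at least $\pi/4$. So each has length at least
$$\frac{\pi}{4\sup_IF'}\ge\frac{\pi}{4M\inf_IF'}\ge\frac{|I|}{4M}.$$

**The Widom condition.** By (3), $G$ is concave on $I$, and it is nonnegative. Given $x\in I$, let $a$ be an endpoint of $I$ such that $p_I$ lies between $a$ and $x$. Then
$$G(p_I)\ge\frac{|p_I-a|}{|x-a|}\,G(x)\ge\frac{G(x)}{4M}.$$
Combining this with (10), we obtain
$$\sum_I\max_IG\le4M\sum_IG(p_I)<\infty.\tag{11}$$
The maxima are attained because the endpoints of each gap lie on bands and so are regular.

**Regularity.** By (P), $G=0$ on the bands, and it remains to show that $G(x)=0$ for $x\in K$. Let $\delta>0$. By (11), $G$ exceeds $\delta$ in only finitely many components of $\mathbb R\setminus E$, and $x$ is not in the closure of any of them. Thus $G(t)\to0$ as $t\to x$ in $\mathbb R\setminus K$.

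For real $a$, the function $\log|z-a|$ in the upper half-plane is the Poisson integral of its boundary values. By (3) and Fubini's theorem, the same holds for $G$. Formula (3) also gives $G(x)\le G(x+iy)$ and $G(t)\le\log(1+|t|)-\log\operatorname{cap}E$. Since $K$ is null,
$$0\le G(x)\le G(x+iy)=\frac1\pi\int_{\mathbb R\setminus K}\frac{y\,G(t)}{(t-x)^2+y^2}\,dt\longrightarrow0\qquad(y\downarrow0).$$
So $E$ is regular. This completes the proof of Theorem 1, and hence of Theorem A. ∎

## 5. Arbitrary null Cantor sets

**Corollary 2.** *In Theorem A, $K$ may be any prescribed Lebesgue-null Cantor set in $[-\frac13,\frac13]$, and $\mu(K)$ may be any prescribed number in $[1/\sqrt2,1)$.*

If the normalization $E\subset[-1,1]$ is dropped, an affine change of variable extends this to every null Cantor set in $\mathbb R$.

*Proof.* In Theorem 1, $\mu(K)=(1+\varepsilon)^{-1/2}$. It therefore suffices to find an atomless probability measure on $K$ satisfying (1). Its support is then automatically $K$.

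Let $I$ range over the components of $\mathbb R\setminus K$ that have a finite left endpoint $a_I$, and put $\ell_I=\min(|I|,1)$. Since $K$ is perfect, for each $n\ge0$ there is an atomless probability measure $\tau_{I,n}$ on $\{t\in K:|t-a_I|\le2^{-n}\ell_I\}$. The measure
$$\tau=\sum_I\sum_{n\ge0}2^{-n}\ell_I\,\tau_{I,n}$$
is finite and atomless.

Let $x\in K$ and $0<r\le1$. For each $I$, the terms with $2^{-n}\ell_I\le r$ give mass at least $\min(r,|I|)$ to $[a_I-r,a_I+r]$. The intervals $I$ that meet $(x,x+r)$ have $a_I\in[x,x+r)$, and they cover $(x,x+r)$ up to a null set. Summing over these intervals gives
$$\tau([x-2r,x+2r])\ge\sum_I|I\cap(x,x+r)|=r.$$
Thus $\sigma=\tau/\tau(K)$ satisfies (1). ∎

## References

[A] A. B. Aleksandrov, *On embedding theorems for coinvariant subspaces of the shift operator. II*, J. Math. Sci. **110** (2002), 2907–2929.

[GY] F. Gesztesy and P. Yuditskii, *Spectral properties of a class of reflectionless Schrödinger operators*, J. Funct. Anal. **241** (2006), 486–527.

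[L] L. Li, *Reflectionless measures with singular continuous components on Widom sets*, arXiv:2609.27133 (2026).

[NR] A. Nicolau and A. Reijonen, *A characterization of one-component inner functions*, arXiv:2001.05188 (2020).

[NVY] F. Nazarov, A. Volberg and P. Yuditskii, *Reflectionless measures with a point mass and singular continuous component*, arXiv:0711.0948 (2007).

[PR] A. Poltoratski and C. Remling, *Reflectionless Herglotz functions and Jacobi matrices*, Comm. Math. Phys. **288** (2009), 1007–1021.

[R] T. Ransford, *Potential Theory in the Complex Plane*, London Math. Soc. Student Texts 28, Cambridge University Press, 1995.

[SY] M. Sodin and P. Yuditskii, *Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions*, J. Geom. Anal. **7** (1997), 387–435.

[Y] P. Yuditskii, *On the Direct Cauchy Theorem in Widom domains: positive and negative examples*, arXiv:1007.4901 (2010).
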